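\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\sDSM}{\mbox{\textit{Simplex}-DSM}\xspace}
\newcommand{\dDSM}{\mbox{\textit{Dirichlet}-DSM}\xspace}
\newcommand{\Dir}{\mathrm{Dirichlet}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\Expo}{\mathrm{Expo}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\od}{\mathrm{out}}
\newcommand{\id}{\mathrm{in}}
\newcommand{\one}{\mathbf 1}

\title{An Exact Solution of Dempster's Multinomial Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dempster-Shafer posterior for $K$ multinomial probabilities, introduced in 1966, is a random convex polytope that has so far been computed by Markov chain Monte Carlo. Its full distribution is obtained here in closed form, in terms of a Dirichlet vector, a random tree drawn from a P\'olya urn, and independent gamma and exponential variables. Exact independent draws cost $O(K^2)$ operations, whatever the sample size. The same calculation gives explicit posteriors under linear and log-linear constraints and an exact formula for the total ``don't know'' about a log-linear contrast. The model is then compared with the Dirichlet model that was devised to replace it. With many categories, Dempster's intervals for contrasts keep their asymptotic coverage, while the coverage of the Dirichlet intervals can tend to zero. Finally, for $K\ge3$, Dempster's auxiliary equation is the only one that treats ratios of probabilities binomially, and no auxiliary equation produces the Dirichlet model.
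\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent observations in $\mathbb X=\{1,\ldots,K\}$, where $n\ge1$ and $K\ge2$, with
\[
 \Pr(X_i=k\mid\theta)=\theta_k,\qquad
 \theta\in\Theta=\Big\{\theta:\ \theta_k\ge0,\ \textstyle\sum_k\theta_k=1\Big\}.
\]
Write $N=(N_1,\ldots,N_K)$ for the cell counts and $L(\theta)=\prod_k\theta_k^{N_k}$ for the likelihood. We seek posterior inference about $\theta$ without a prior distribution.

This is the problem for which \citet{dempster1966} built the first Dempster-Shafer models (DSMs). His symmetric solution, the \sDSM, represents the posterior by a random polytope in $\Theta$. \citet{dempster1972} found several of its properties, but general assertions require the law of the whole polytope, which he did not obtain. \citet{diaconis2021} recall that he proposed the computation of upper and lower probabilities as a thesis topic in 1971. Thirty-five years later, \citet{denoeux2006} still described the multinomial case as intractable.

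There have been two main responses. \citet{jacob2021}, noting that no closed form was known for the joint law of the vertices, constructed a Gibbs sampler that converges to the posterior. Their empirical bounds on its mixing time grow with $n$. \citet{lawrence2024} changed the model instead. Their \dDSM is easy to simulate and satisfies the invariance principles of \citet{walley1996}, and it finishes in seconds a $6\times6$ example on which the \sDSM ran for more than two days. Its derivation, however, orders the categories after the data have been seen, a difficulty that its authors call the \emph{restricted permutation paradox}. They also point out that, in either model, data in strong conflict with a constraint on $\theta$ call for new computational methods.

In this paper we solve the original model. The main result, Theorem~\ref{thm:main}, writes the posterior polytope as an explicit function of standard random variables. It gives exact independent draws in $O(K^2)$ operations, with no Markov chain, no rejection step, no optimization and no dependence on $n$. The method extends to constrained models, where it removes the need to discard conflicting draws.

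With computation out of the way, the two models can be compared on statistical grounds. \citet{hoffman2021} asked in what situations the \sDSM would be preferable. Theorem~\ref{thm:coverage} identifies one: log-linear contrasts when $K$ is much larger than $\sqrt n$. They also observed that the \dDSM does not appear to invert any data generating algorithm. Theorem~\ref{thm:paradox} proves that no auxiliary equation yields it.

Section~\ref{sec:overview} reviews the two models. Section~\ref{sec:vertex} computes the law of the polytope as seen from one of its vertices, and Section~\ref{sec:main} deduces the main result and its constrained version. Section~\ref{sec:properties} treats log-linear assertions. Section~\ref{sec:examples} gives closed forms for the $2\times2$ table and the linkage model. Section~\ref{sec:paradox} returns to the paradox, and Section~\ref{sec:conclusion} concludes.

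\begin{remark}
The closest earlier work is \citet{dempster1972}. It shows that the vertices with smallest and largest $\theta_k$ have Dirichlet distributions, and it gives an algorithm for the distribution of an extremal vertex. It also shows that $n$ auxiliary points divide $\Theta$ into polytopes, one for each count vector. An exact draw could be extracted from this by labeling $n$ random points through a transportation problem, but the cost would grow with $n$ and no formula would result. The description of the polytope by shortest paths is from \citet{jacob2021}. Decomposing a fiducial polytope by the constraints active at a vertex is also used by \citet{hannig2013}. What is new here is the law of the \emph{entire} polytope given a vertex, and the fact that the vertex, its tree of active constraints and the remaining slacks can all be drawn directly.
\end{remark}

\section{An Overview of the Two Models}\label{sec:overview}

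A DS posterior is a random subset $F$ of $\Theta$, conditioned to be nonempty. For an assertion $A\subset\Theta$ it reports the probabilities for, against and ``don't know'' \citep{dempster2008},
\[
 p=\Pr(F\subset A),\qquad q=\Pr(F\subset A^c),\qquad r=1-p-q .
\]
We write $\Theta^\circ$ for the open simplex, $\one_B$ for the indicator vector of $B\subset\mathbb X$, $\one_k$ for $\one_{\{k\}}$, and $N_B=\sum_{k\in B}N_k$. The rising factorial is $x^{(j)}=x(x+1)\cdots(x+j-1)$, with $x^{(0)}=1$ and $x^{(-1)}=1/(x-1)$. Gamma variables have unit scale.

\subsection{The Dirichlet-DSM}
The posterior of \citet{lawrence2024} is the random simplex
\begin{equation}\label{eq:ddsm}
 \{\theta\in\Theta:\ \theta_k\ge Z_k \text{ for all } k\},\qquad
 (Z_0,Z_1,\ldots,Z_K)\sim\Dir(1,N_1,\ldots,N_K).
\end{equation}
It is the intersection of the sets $\{\theta_{X_i}>U_i\}$, for independent uniform $U_i$, conditioned to be nonempty. For $K=2$ it is Dempster's binomial model.

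\subsection{The Simplex-DSM}
Dempster attaches a uniform point of $\Theta$ to each observation. Equivalently, the auxiliary equation is
\begin{equation}\label{eq:aux}
 X_i=\arg\min_k E_{ik}/\theta_k,\qquad E_{ik}\stackrel{iid}{\sim}\Expo(1).
\end{equation}
The parameters consistent with the data form the polytope
\[
 F=\{\theta\in\Theta:\ E_{i,X_i}\theta_\ell\le E_{i\ell}\theta_{X_i}\text{ for all } i,\ell\},
\]
and the posterior is the law of $F$ given $F\ne\emptyset$.

We first remove the dependence on the individual observations. Call $k$ \emph{occupied} if $N_k\ge1$. Let $\mathcal A$ be the set of \emph{arcs} $(k,\ell)$ with $k$ occupied and $\ell\ne k$. For such an arc put
\[
 G_k=\sum_{i:X_i=k}E_{ik},\qquad \xi_{k\ell}=G_k\min_{i:X_i=k}\frac{E_{i\ell}}{E_{ik}} .
\]
Given the variables $E_{i,X_i}$, the minima are independent and exponential with rates $G_k$. Therefore
\begin{equation}\label{eq:F}
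 F=\{\theta\in\Theta:\ G_k\theta_\ell\le\xi_{k\ell}\theta_k\text{ for all }(k,\ell)\in\mathcal A\},
\end{equation}
where, before conditioning, the $G_k\sim\Gam(N_k)$ and $\xi_{k\ell}\sim\Expo(1)$ are all independent. Every point of $F$ has $\theta_k>0$ for occupied $k$. The whole difficulty lies in the conditioning event $F\neq\emptyset$, which is rare and couples all of these variables.

\section{The Polytope Seen from a Vertex}\label{sec:vertex}

We treat saturated and constrained models together. A \emph{submodel} is a one-to-one map $\phi\mapsto\theta(\phi)$ from $\Phi\subset\mathbb R^d$ to $\Theta^\circ$ of one of two kinds:
\begin{itemize}
\item \emph{linear}: $\theta(\phi)$ is affine in $\phi$, and $\Phi$ is the set of all $\phi$ that it maps into $\Theta^\circ$;
\item \emph{log-linear}: each $\log(\theta_\ell/\theta_k)$ is affine in $\phi$, and $\Phi=\mathbb R^d$.
\end{itemize}
By Dempster's rule, the posterior for $\phi$ is $F_\Phi=\{\phi\in\Phi:\theta(\phi)\in F\}$, conditioned to be nonempty. Let $s_k(\phi)=\nabla\log\theta_k(\phi)$. In both cases the constraint attached to an arc $(k,\ell)$ is a linear inequality in $\phi$. At a point where it is tight, its outward normal is a positive multiple of $s_\ell-s_k$.

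For a set $S$ of $d$ arcs, let $\od_k$ and $\id_k$ count the arcs of $S$ that leave and enter $k$. Let $D_S(\phi)$ be the absolute determinant of the vectors $s_\ell(\phi)-s_k(\phi)$, $(k,\ell)\in S$. Let $H_S$ be the event that $F_\Phi$ contains a point at which $D_S>0$ and every constraint in $S$ is tight. This point solves a nonsingular linear system, so it is unique. We call it $\phi_S$.

\begin{lem}\label{lem:vertex}
Under the unconditioned law of $(G,\xi)$,
\begin{equation}\label{eq:w}
 \Pr(H_S,\ \phi_S\in d\phi)=w_S(\phi)\,d\phi,\qquad
 w_S(\phi)=L(\theta)\,D_S(\phi)\prod_{k=1}^K N_k^{(\od_k)}\theta_k^{\id_k},
\end{equation}
where $\theta=\theta(\phi)$. Given $H_S$ and $\phi_S=\phi$,
\begin{equation}\label{eq:fill}
 G_k=\theta_kY_k,\qquad \xi_{k\ell}=\theta_\ell Y_k+\varepsilon_{k\ell},
\end{equation}
where $Y_k\sim\Gam(N_k+\od_k)$, $\varepsilon_{k\ell}=0$ for arcs in $S$, $\varepsilon_{k\ell}\sim\Expo(1)$ for the other arcs, and all of these variables are independent.
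\end{lem}

\begin{proof}
Fix $G$, and for an arc $a=(k,\ell)$ put $g_a(\phi)=G_k\theta_\ell/\theta_k$. The map $\phi\mapsto(g_a(\phi))_{a\in S}$ has absolute Jacobian $D_S\prod_{a\in S}g_a$. It is one-to-one on $\{D_S>0\}$, by the uniqueness just noted. The event $H_S$ says that, for some $\phi$ in this set,
\[
 \xi_a=g_a(\phi)\quad(a\in S),\qquad \xi_a=g_a(\phi)+\varepsilon_a,\ \ \varepsilon_a\ge0\quad(a\notin S).
\]
Change variables from $\xi$ to $(\phi,\varepsilon)$. The density $\exp(-\sum_a\xi_a)$ becomes
\[
 D_S(\phi)\prod_{a\in S}g_a(\phi)\cdot\exp\Big(-\sum_{a\in\mathcal A}g_a(\phi)\Big)\prod_{a\notin S}e^{-\varepsilon_a}.
\]
Since the coordinates of $\theta$ sum to one, $\sum_{\ell\ne k}g_{k\ell}=G_k/\theta_k-G_k$. Multiplying by the density of $G$, we find that $(\phi,G,\varepsilon)$ has density
\[
 D_S(\phi)\prod_{k}\theta_k^{\id_k}
 \prod_{k\ \mathrm{occupied}}\Big(\frac{G_k}{\theta_k}\Big)^{\od_k}\frac{G_k^{N_k-1}e^{-G_k/\theta_k}}{(N_k-1)!}
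 \prod_{a\notin S}e^{-\varepsilon_a}.
\]
The substitution $G_k=\theta_kY_k$ turns the $k$th factor of the middle product into $\theta_k^{N_k}N_k^{(\od_k)}$ times the $\Gam(N_k+\od_k)$ density of $Y_k$.
\end{proof}

Every vertex of $F_\Phi$ equals $\phi_S$ for some $S$, and $\varepsilon_a>0$ almost surely for $a\notin S$. Hence, with probability one, \emph{exactly $d$ constraints are tight at each vertex}.

\section{The Simplex-DSM in Closed Form}\label{sec:main}

\subsection{The saturated model}

The idea is to find one vertex that exists whenever $F$ is nonempty, and whose weights~\eqref{eq:w} have a simple sum. Recall that the code of \citet{prufer1918} is a bijection between trees on $\mathbb X$ and words of $K-2$ letters from $\mathbb X$, in which a node of degree $j$ appears $j-1$ times. In a P\'olya urn, each ball drawn is returned together with another of its color.

\begin{thm}\label{thm:main}
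Label the categories so that $N_1\ge1$. The other counts may be zero. Generate the following.
\begin{enumerate}
\item Draw $V\sim\Dir(N_1,N_2+1,\ldots,N_K+1)$.
\item Independently, make $K-2$ draws from a P\'olya urn that starts with $N_1+1,N_2,\ldots,N_K$ balls of colors $1,\ldots,K$. Let $T$ be the tree with this Pr\"ufer code, directed away from node $1$, and let $\od_k$ be its out-degrees.
\item Given $T$, and independently of $V$ and of each other, draw $Y_k\sim\Gam(N_k+\od_k)$ for occupied $k$ and $\varepsilon_{k\ell}\sim\Expo(1)$ for $(k,\ell)\in\mathcal A\setminus T$. Put $\varepsilon_{k\ell}=0$ for $(k,\ell)\in T$.
\end{enumerate}
Then the posterior random set of the \sDSM has exactly the distribution of
\begin{equation}\label{eq:main}
 \Big\{\theta\in\Theta:\ V_k\,\theta_\ell\le\Big(V_\ell+\frac{\varepsilon_{k\ell}}{Y_k}\Big)\theta_k\ \text{ for all }(k,\ell)\in\mathcal A\Big\}.
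\end{equation}
The point $V$ is a vertex of this set, and it maximizes every ratio $\theta_\ell/\theta_1$.
\end{thm}

\begin{proof}
Regard $\Theta^\circ$ as the log-linear submodel with coordinates $\phi_k=\log(\theta_k/\theta_1)$, $k\ge2$, and put $\phi_1=0$. Give the arc $(k,\ell)$ the length $\log(\xi_{k\ell}/G_k)$. Its constraint then says that $\phi_\ell-\phi_k$ is at most this length. The matrix defining $D_S$ is a reduced incidence matrix, so $D_S=1$ if $S$ is a spanning tree and $D_S=0$ otherwise. Call a spanning tree \emph{rooted} if its arcs lie in $\mathcal A$ and point away from node $1$.

We claim that, up to a null set, $\{F\ne\emptyset\}$ is the disjoint union of the events $H_T$ over rooted trees $T$. Each $H_T$ implies $F\ne\emptyset$. Conversely, suppose $F\ne\emptyset$. A directed cycle visits only occupied categories, so multiplying its constraints at a point of $F$ shows that its length is nonnegative. Node $1$ has an arc to every other node. Hence the shortest-path distances $\phi^*_\ell$ from $1$ to $\ell$ are finite and satisfy all the constraints. A shortest-path tree $T$ is rooted and tight at $\phi^*$, so $H_T$ occurs.

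Summing constraints along shortest paths shows that $\phi\le\phi^*$ coordinatewise for every feasible $\phi$. If $H_{T'}$ occurs for a rooted tree $T'$, each coordinate of $\phi_{T'}$ is the length of a path from $1$, so also $\phi_{T'}\ge\phi^*$. Thus $\phi_{T'}=\phi^*$. Only $K-1$ constraints are tight there, so $T'=T$. This proves the claim.

Let $V=\theta(\phi^*)$. A rooted tree has $\id_1=0$ and $\id_k=1$ for $k\ge2$. Also $d\phi=d\theta/\prod_k\theta_k$, where $d\theta=d\theta_2\cdots d\theta_K$. By Lemma~\ref{lem:vertex}, for each rooted tree $t$,
\begin{equation}\label{eq:joint}
 \Pr(F\ne\emptyset,\ T=t,\ V\in d\theta)
 =\prod_{k}N_k^{(\od_k)}\cdot\theta_1^{N_1-1}\prod_{k\ge2}\theta_k^{N_k}\,d\theta .
\end{equation}
The right side is a function of $t$ times a function of $\theta$. So, given $F\ne\emptyset$, $T$ and $V$ are independent, and $V$ has the law in step~1.

In the Pr\"ufer code of $t$, the letter $1$ appears $\od_1-1$ times and each other letter $k$ appears $\od_k$ times. The urn produces this word with probability
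\[
 \frac{(N_1+1)^{(\od_1-1)}\prod_{k\ge2}N_k^{(\od_k)}}{(n+1)^{(K-2)}}
 =\frac{\prod_kN_k^{(\od_k)}}{N_1\,(n+1)^{(K-2)}} .
\]
This is proportional to the first factor in \eqref{eq:joint}, and it vanishes for trees with an arc leaving an unoccupied category. Hence $T$ has the law in step~2. Finally, \eqref{eq:fill} gives step~3, and substituting \eqref{eq:fill} into \eqref{eq:F} gives \eqref{eq:main}.
\end{proof}

Summing and integrating \eqref{eq:joint} recovers the normalizing constant,
\begin{equation}\label{eq:norm}
 \Pr(F\ne\emptyset)=N_1\,(n+1)^{(K-2)}\,\frac{(N_1-1)!\prod_{k\ge2}N_k!}{(n+K-2)!}=\frac{\prod_kN_k!}{n!}.
\end{equation}

If $K_+$ categories are occupied, one draw of \eqref{eq:main} takes $O(KK_+)$ arithmetic operations and standard random variates. That is the order of the number of inequalities being written down. For a $6\times6$ table it amounts to at most $72$ gamma variables, $34$ urn draws and $1225$ exponentials, whatever the counts. A linear or log-linear assertion is then checked on each draw by linear programming. Listing all the vertices is a separate and potentially expensive task, but these assertions do not need it.

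\subsection{Constrained models}

The usual way to impose a constraint is to simulate the saturated posterior and discard the draws that miss the submodel. Lemma~\ref{lem:vertex} makes this unnecessary. Call $S$ \emph{upward at $\phi$} if $D_S(\phi)>0$ and the origin is the lexicographically largest point of the cone
\[
 \{u\in\mathbb R^d:\ (s_\ell(\phi)-s_k(\phi))\cdot u\le0\text{ for all }(k,\ell)\in S\}.
\]

\begin{thm}\label{thm:constrained}
Suppose that every category is occupied, and consider a linear or log-linear submodel. Draw $(S,\phi)$ from the density proportional to $w_S(\phi)\,I(S\text{ is upward at }\phi)$, and then draw $(G,\xi)$ by \eqref{eq:fill}. The resulting $F_\Phi$ is an exact draw from the constrained posterior, and $\phi$ is its lexicographically largest point. The saturated posterior meets the submodel with probability
\begin{equation}\label{eq:accept}
 \frac{n!}{\prod_kN_k!}\int_\Phi\ \sum_{S\text{ upward at }\phi}w_S(\phi)\,d\phi .
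\end{equation}
\end{thm}

\begin{proof}
Here $F$ is a compact subset of $\Theta^\circ$, so $F_\Phi$ is a compact polytope. When it is nonempty it has one lexicographically largest point, which is a vertex. Near a vertex $\phi_S$, the polytope almost surely coincides with the translate of the cone above. By convexity, $\phi_S$ is the largest point exactly when $S$ is upward at $\phi_S$. Thus $\{F_\Phi\ne\emptyset\}$ is, up to a null set, the disjoint union over $S$ of the events $H_S\cap\{S\text{ is upward at }\phi_S\}$. Now apply Lemma~\ref{lem:vertex} and \eqref{eq:norm}.
\end{proof}

The constrained problem is thereby reduced to a Bayesian calculation in $d$ dimensions, with an explicit data-dependent prior, however severe the conflict. For $d=1$ the posterior is an interval. Its upper and lower endpoints have densities proportional to
\begin{equation}\label{eq:d1}
 L(\theta)\sum_{k,\ell}N_k\theta_\ell\,(s_\ell-s_k)_+
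 \qquad\text{and}\qquad
 L(\theta)\sum_{k,\ell}N_k\theta_\ell\,(s_k-s_\ell)_+ .
\end{equation}

\section{Properties for Log-Linear Assertions}\label{sec:properties}

A \emph{contrast} is a vector $b$ with $\sum_kb_k=0$. Write $\lambda_b(\theta)=\sum_kb_k\log\theta_k$ and $b(B)=\sum_{k\in B}b_k$, and let $\psi$ be the digamma function. In the first two subsections every category is occupied and all probabilities are posterior probabilities.

\subsection{The extreme vertex}

Call $b$ \emph{generic} if $b(B)\ne0$ for every nonempty proper subset $B$ of $\mathbb X$. Removing an edge cuts a spanning tree into two sides. For generic $b$, direct each edge toward the side on which $b$ has positive sum, and let $\mathcal T(b)$ be the set of directed trees so obtained. The next statement may be regarded as an explicit form of the vertex calculations of \citet{dempster1972}.

\begin{prop}\label{prop:mixture}
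For generic $b$, the point of $F$ that maximizes $\lambda_b$ has the law
\begin{equation}\label{eq:mixture}
 \sum_{T\in\mathcal T(b)}\pi_T\,\Dir(N+\id),\qquad
 \pi_T=\frac{1}{(n+1)^{(K-2)}}\prod_k\frac{N_k^{(\od_k)}N_k^{(\id_k)}}{N_k},
\end{equation}
where the degrees are those of $T$. In particular, $\sum_{T\in\mathcal T(b)}\pi_T=1$. For any other $b$, replacing $b$ by a sufficiently close generic contrast gives the law of a maximizer.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:vertex} and \eqref{eq:norm}, a directed tree $T$ is tight at a vertex in $d\theta$ with probability
\[
 \frac{n!}{\prod_kN_k!}\prod_kN_k^{(\od_k)}\theta_k^{N_k+\id_k-1}\,d\theta .
\]
This is $\pi_T$ times the $\Dir(N+\id)$ density. If $B_{k\ell}$ is the side of the arc $(k,\ell)$ that contains $\ell$, then $b=\sum_{(k,\ell)\in T}b(B_{k\ell})(\one_\ell-\one_k)$. The vectors $\one_\ell-\one_k$ are the outward normals at the vertex in logarithmic coordinates. So the vertex maximizes $\lambda_b$ exactly when all the $b(B_{k\ell})$ are nonnegative. For generic $b$ this means $T\in\mathcal T(b)$. The condition is closed in $b$, which gives the last statement.
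\end{proof}

\subsection{The amount of ``don't know''}

Let $\Delta(b)=\max_F\lambda_b-\min_F\lambda_b$. Its expectation is the integral over $t$ of the probability $r$ for the assertion $\{\lambda_b\le t\}$.

\begin{thm}\label{thm:width}
For every contrast $b$,
\begin{equation}\label{eq:width}
 \E\,\Delta(b)=\sum_{\{B,B^c\}}c_B\,|b(B)|,\qquad
 c_B=(n+K-2)\,\frac{(N_B+1)^{(|B|-2)}\,(N_{B^c}+1)^{(|B^c|-2)}}{(n+1)^{(K-2)}},
\end{equation}
where the sum is over unordered splits of $\mathbb X$ into two nonempty sets. For $K\ge3$,
\begin{equation}\label{eq:widthbounds}
 \sum_k\Big(1-\frac{N_k}{n}\Big)^{K-3}\frac{|b_k|}{N_k}\ \le\ \E\,\Delta(b)\ \le\ \sum_k\frac{|b_k|}{N_k}.
\end{equation}
\end{thm}

\begin{proof}
The function $\mu(b)=\E\max_F\lambda_b$ is finite and convex, hence continuous. The hyperplanes $b(B)=0$, which we call walls, divide the space of contrasts into chambers. By \eqref{eq:mixture}, $\mu$ is linear on each chamber with gradient
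\[
 \sum_{T\in\mathcal T(b)}\pi_T\,\psi(N+\id).
\]
Here $\psi$ acts coordinatewise, and gradients are taken modulo constant vectors.

Cross the wall of $B$, from $b(B)<0$ to $b(B)>0$, at a point $b^0$ that lies on no other wall. The only trees that change are those with a single edge between $B$ and $B^c$, and only that edge is reversed. Deleting it leaves a forest made of one tree from $\mathcal T(b^0|_B)$ and one from $\mathcal T(b^0|_{B^c})$. Fix such a forest, let $\od$ and $\id$ now denote its degrees, and let $\rho$ be the expression for $\pi_T$ evaluated at these degrees.

Adding the arc $(k,\ell)$ gives a tree with $\pi_T=\rho\,(N_k+\od_k)(N_\ell+\id_\ell)$. It also raises the $\ell$th coordinate of $\psi(N+\id)$ by $1/(N_\ell+\id_\ell)$. Both $N+\od$ and $N+\id$ sum to $a=N_B+|B|-1$ over $B$, and to $a'=N_{B^c}+|B^c|-1$ over $B^c$. The arcs into $B$ and the arcs out of $B$ therefore contribute, respectively,
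\[
 \rho\,\{aa'\psi(N+\id)+a'\one_B\}\qquad\text{and}\qquad
 \rho\,\{aa'\psi(N+\id)+a\one_{B^c}\}.
\]
Modulo constants, the difference is $\rho\,(a+a')\one_B=\rho\,(n+K-2)\one_B$. Now sum over forests, using $\sum_T\pi_T=1$ for the counts in $B$ and for those in $B^c$. (For a single category this identity holds by the convention for $x^{(-1)}$.) We find that the gradient of $\mu$ jumps by $c_B\one_B$.

It follows that $\mu(b)-\frac12\sum c_B|b(B)|$ has the same gradient in all chambers and is linear. Since $\E\,\Delta(b)=\mu(b)+\mu(-b)$, we obtain \eqref{eq:width}.

For the lower bound keep only the singletons, for which
\[
 c_{\{k\}}=\frac1{N_k}\prod_{j=1}^{K-3}\frac{n-N_k+j}{n+j}.
\]
For the upper bound, Theorem~\ref{thm:main} with $k$ as the root gives $\mu(\one_\ell-\one_k)=\psi(N_\ell+1)-\psi(N_k)$. Hence $\E\,\Delta(\one_\ell-\one_k)=1/N_k+1/N_\ell$. Write $b$ as a nonnegative combination of vectors $\one_\ell-\one_k$ with $b_\ell>0>b_k$, and use the subadditivity of $\Delta$.
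\end{proof}

Suppose that all counts equal $m=n/K$ and that $b_k=\pm1$. Then $\E\,\Delta(b)$ lies between $K/(em)$ and $K/m$, whereas the usual standard error of $\lambda_b$ is $\sqrt{K/m}$. Their ratio is of order $K/\sqrt n$. So ``don't know'' is negligible on average when $K\ll\sqrt n$ and dominant when $K\gg\sqrt n$.

\subsection{Coverage with many categories}

The extra width has a purpose. For assertions linear in $\theta$, the \dDSM reproduces Gaffke's bounds for a mean, which \citet{vlassis2026} proved valid in finite samples. Log-linear assertions behave differently.

Fix $\alpha\in(0,1/2)$. For either model, define the \emph{DS interval} for $\lambda_b$ to run from the posterior $\alpha$-quantile of the infimum of $\lambda_b$ over the random set to the posterior $(1-\alpha)$-quantile of its supremum. Consider a sequence of problems in which $K$, the true $\theta$ and $b\ne0$ may all vary with $n$. Put $m_k=n\theta_k$ and $m=\min_km_k$.

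\begin{thm}\label{thm:coverage}
Suppose that $m/\log K\to\infty$.
\begin{enumerate}
\item[(a)] The coverage probability of the \sDSM interval has limit inferior at least $1-2\alpha$.
\item[(b)] Let $(b_k,m_k)=(1,m)$ on half of the cells and $(b_k,m_k)=(-1,2m)$ on the other half. If $K/\sqrt n\to\infty$, the coverage probability of the \dDSM interval tends to zero.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\sigma^2=\sum_kb_k^2/m_k$ and $\hat\lambda=\sum_kb_k\psi(N_k+1)$. Note that $|b_k|/m_k\le\sigma/\sqrt m$. Chernoff's inequality and a union bound give $\max_k|N_k/m_k-1|\to0$ in probability.

We first show that $(\hat\lambda-\lambda_b(\theta))/\sigma$ is asymptotically standard normal. For a binomial count,
\[
 \E\,\psi(N_k+1)=\psi(n+1)+\log\theta_k+\sum_{j>n}\frac{(1-\theta_k)^j}{j},
\]
and the last sum is at most $e^{-m_k}/m_k$. By the Cauchy-Schwarz inequality, the bias of $\hat\lambda$ is at most $\sigma(Ke^{-2m}/m)^{1/2}=o(\sigma)$.

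The statistic $\sum_kb_kN_k/m_k$ is a sum of $n$ independent terms bounded by $\sigma/\sqrt m$. It has mean zero and variance $\sigma^2$, so it is asymptotically normal. Let $N'$ be the counts of $n-1$ observations. The inequality of \citet{efron1981} gives
\[
 \mathrm{Var}\Big(\hat\lambda-\sum_k\frac{b_kN_k}{m_k}\Big)
 \le\sum_k\frac{b_k^2}{m_k}\,\E\Big(\frac{m_k}{N_k'+1}-1\Big)^2
 \le\sigma^2\Big(\frac3m+2e^{-m}\Big).
\]
The last step uses $\E\{m_k/(N_k'+1)\}=1-(1-\theta_k)^n$, the bound $\E\{1/(N_k'+1)^{(j)}\}\le m_k^{-j}$, and the inequality $x^{-2}\le1/x^{(2)}+3/x^{(3)}$ for $x\ge1$. This proves the asymptotic normality of $\hat\lambda$.

Next, given the data, let $Y_k\sim\Gam(a_k)$ be independent, with each $a_k\in\{N_k,N_k+1\}$. The variable $\sum_kb_k\log Y_k$ has mean $\sum_kb_k\psi(a_k)$ and variance $\sigma^2(1+o_P(1))$. For $j\ge3$ its $j$th cumulant is $O_P(\sum_k|b_k|^jm_k^{1-j})=o_P(\sigma^j)$. Its $\alpha$- and $(1-\alpha)$-quantiles are therefore
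\begin{equation}\label{eq:quant}
 \sum_kb_k\psi(a_k)\mp z\sigma+o_P(\sigma),
\end{equation}
where $z$ is the upper $\alpha$ point of the standard normal law.

(a) The vertex $V$ of Theorem~\ref{thm:main} lies in $F$, so the DS interval contains the interval between these two quantiles of $\lambda_b(V)$. They are given by \eqref{eq:quant} with $a_1=N_1$ and $a_k=N_k+1$ otherwise. The center is $\hat\lambda-b_1/N_1=\hat\lambda+o_P(\sigma)$. The smaller interval thus has coverage tending to $1-2\alpha$.

(b) Here $n=3Km/2$, so $K/m\to\infty$, and $\sigma^2=3K/(4m)$. Take $a_k=N_k$ and an independent $Y_0\sim\Expo(1)$. The points of \eqref{eq:ddsm} are proportional to $(Y_k+Y_0y_k)_k$ with $y\in\Theta$. On this set, $\lambda_b$ differs from $\sum_kb_k\log Y_k$ by at most $Y_0/\min_kY_k=O_P(1/m)$. By \eqref{eq:quant}, both ends of the DS interval equal
\[
 \hat\lambda-\sum_k\frac{b_k}{N_k}+O_P(\sigma)=\lambda_b(\theta)-(1+o_P(1))\frac{K}{4m}+O_P(\sigma).
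\]
Since $K/m$ is of larger order than $\sigma$, the interval misses $\lambda_b(\theta)$ with probability tending to one.
\end{proof}

Part (b) applies, for example, when $K$ is of order $n^{2/3}$. Every expected cell count then tends to infinity.

\section{Examples}\label{sec:examples}

\subsection{Association in a $2\times2$ table}

\citet{jacob2021} assess association in a $2\times2$ table by Gibbs sampling. No simulation is needed. Let the rows be $(N_1,N_2)$ and $(N_3,N_4)$, with all counts positive. Let $M$ have the hypergeometric law of the first cell given the margins, and put $h=\Pr(M=N_1)$.

\begin{thm}\label{thm:fisher}
For the assertion $\{\theta_1\theta_4>\theta_2\theta_3\}$, the \sDSM gives
\[
 p=\Pr(M<N_1)+\frac{N_1N_4}{(n+1)^2}\,h,\qquad
 q=\Pr(M>N_1)+\frac{N_2N_3}{(n+1)^2}\,h .
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:mixture} to $b=(1+2\delta,-1+\delta,-1-\delta,1-2\delta)$ with $\delta>0$ small. Each of the $16$ trees has in-degree vector $\one_1+\one_4+\one_j$ for some $j$. The table lists the total of $(n+1)(n+2)\pi_T$ for the four stars, and for the twelve paths grouped by the split at their middle edge.
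\begin{center}\small
\begin{tabular}{c|cccc}
$j$ & star at $j$ & $14|23$ & $12|34$ & $13|24$\\\hline
1 & $N_1(N_1+1)$ & 0 & $(N_1+1)(N_3+N_4+1)$ & $(N_1+1)(N_2+N_4+1)$\\
2 & $N_2(N_2+1)$ & $N_2(N_1+N_4)$ & $N_2(N_3+N_4+1)$ & 0\\
3 & $N_3(N_3+1)$ & $N_3(N_1+N_4)$ & 0 & $N_3(N_2+N_4+1)$\\
4 & $N_4(N_4+1)$ & 0 & 0 & 0
\end{tabular}
\end{center}
With $a=N+\one_1+\one_4$, the row sums are $a_j(n+N_4+2)$ for $j\le3$ and $a_4N_4$ for $j=4$. Let $P(a)$ be the probability of the assertion under $\Dir(a)$. Since $(n+2)P(a)=\sum_ja_jP(a+\one_j)$,
\[
 1-q=P(a)-\frac{N_4+1}{n+1}\,\{P(a+\one_4)-P(a)\}.
\]
Now $P(a)=\Pr(Q'<Q)$ for independent $Q\sim\mathrm{Beta}(N_1+1,N_2)$ and $Q'\sim\mathrm{Beta}(N_3,N_4+1)$. \citet{altham1969} showed that this equals $\Pr(M\le N_1)$. The recurrence for the incomplete beta function gives
\[
 P(a+\one_4)-P(a)=\frac{(N_3+N_4)!}{(N_3-1)!\,(N_4+1)!}\,\E\,\{Q^{N_3}(1-Q)^{N_4+1}\}
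 =\frac{N_2N_3\,h}{(N_4+1)(n+1)} .
\]
This proves the formula for $q$. Interchanging the columns gives $p$.
\end{proof}

Thus Dempster's plausibility $1-p$ for the absence of positive association is Fisher's exact one-sided $p$-value, less an explicit fraction of the probability of the observed table.

\subsection{The linkage model}

The linkage model of \citet{rao1973} is the linear submodel $\theta=(2+\phi,1-\phi,1-\phi,\phi)/4$ with $0<\phi<1$. Its scores are $s_1=1/(2+\phi)$, $s_2=s_3=-1/(1-\phi)$ and $s_4=1/\phi$. For positive counts, \eqref{eq:d1} shows that the upper and lower endpoints of the posterior interval have densities proportional to
\[
 L(\theta)\Big\{\frac{N_1}{2(2+\phi)}+\frac{N_2+N_3}{1-\phi}\Big\}
 \qquad\text{and}\qquad
 L(\theta)\Big\{\frac{3N_1}{2(2+\phi)}+\frac{N_4}{\phi}\Big\}.
\]
Expanding the powers of $2+\phi$ shows that both are finite mixtures of beta densities.

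These formulas can be checked against published simulations. \citet{lawrence2024} ran the Gibbs sampler for $N=(25,3,4,7)$ and $N=(25,6,2,7)$, and they report that fractions $0.051$ and $0.0194$ of the polytopes met the constraint. Numerical evaluation of \eqref{eq:accept} gives $0.0511$ and $0.0194$.

\section{The Restricted Permutation Paradox}\label{sec:paradox}

DS inference depends on the auxiliary equation as well as on the sampling distribution. It is therefore natural to ask whether \eqref{eq:aux} is an arbitrary choice, and whether some other choice would lead to the \dDSM.

An \emph{auxiliary equation} for a single observation, or for the count vector, is a jointly measurable function $a(\theta,U)$ that has the correct sampling distribution for every $\theta\in\Theta^\circ$. Here $U$ is defined on a complete probability space and its law does not depend on $\theta$. The cells $A_x=\{\theta\in\Theta^\circ:a(\theta,U)=x\}$ partition $\Theta^\circ$. The posterior given $x$ is $A_x$, conditioned to be nonempty. We assume no symmetry or convexity.

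The \dDSM agrees with Dempster's binomial model in two ways, both for ratios of probabilities and for sums. The first property singles out Dempster's equation, and the second cannot be achieved by any equation. Part (a) below is in the spirit of the characterization of the Gumbel distribution by \citet{yellott1977}, but it does not assume a random utility form.

\begin{thm}\label{thm:paradox}
Let $K\ge3$.
\begin{enumerate}
\item[(a)] Consider an auxiliary equation for one observation. Suppose that for all $k\ne\ell$, given $X=k$, the posterior infimum of $\theta_k/(\theta_k+\theta_\ell)$ is uniform on $(0,1)$, as it is in the binomial model. Then there is a function $u$ of $U$, uniformly distributed on $\Theta$, such that almost surely $a(\theta,U)$ minimizes $u_k/\theta_k$ for every $\theta$. That is, the equation is \eqref{eq:aux}, apart from ties.
\item[(b)] Fix any $n\ge1$. There is no auxiliary equation for the counts such that, for every $N$ and every nonempty proper $B\subset\mathbb X$, the posterior infimum and supremum of $\theta_B=\sum_{k\in B}\theta_k$ have the joint law given by the binomial model with counts $(N_B,n-N_B)$. In particular, no auxiliary equation has the \dDSM as its posterior.
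\end{enumerate}
\end{thm}

\begin{proof}
(a) Each $A_k$ is almost surely nonempty, because $\Pr(\theta\in A_k)=\theta_k$ can be arbitrarily close to one. Let $R_{k\ell}=\sup_{A_k}\theta_\ell/\theta_k$. By hypothesis $\log R_{k\ell}$ has the standard logistic law, which is continuous with mean zero.

Suppose that the product of the $R_{k\ell}$ around some cycle of distinct categories is less than one. Then we can choose the coordinates on the cycle so that $\theta_\ell/\theta_k>R_{k\ell}$ along each of its arcs. Take every other coordinate $\theta_j$ so small that $\theta_k/\theta_j>R_{jk}$ for some $k$ on the cycle. The resulting point lies in no cell, which is impossible. So the sum of $\log R_{k\ell}$ around each cycle is nonnegative. It has mean zero, so it vanishes almost surely.

Consequently $R_{k\ell}=u_\ell/u_k$ for a random $u\in\Theta^\circ$, and $\theta\in A_k$ implies that $k$ minimizes $u_k/\theta_k$. For fixed $\theta$, ties have probability zero. Hence
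\[
 \Pr(u_\ell/u_1>\theta_\ell/\theta_1\text{ for all }\ell\ge2)=\theta_1\qquad(\theta\in\Theta^\circ).
\]
This determines the law of $u$, and the uniform law satisfies it.

(b) Suppose that such an equation exists. Fix $N$, condition on $A_N\ne\emptyset$, and let $Z_B=\inf_{A_N}\theta_B$. Then $Z_B\ge\sum_{k\in B}Z_k$, and by hypothesis both sides have mean $N_B/(n+1)$. They are therefore equal almost surely. It follows that
\[
 Z_0:=1-\sum_kZ_k=1-Z_B-Z_{B^c}=\sup_{A_N}\theta_B-\inf_{A_N}\theta_B,
\]
which has the $\mathrm{Beta}(1,n)$ law.

The cell $A_N$ lies in the closed simplex $\Sigma_N=\{\theta\in\Theta:\theta_k\ge Z_k\text{ for all }k\}$. Normalize $\Theta$ to have volume one. Then $\Sigma_N$ has expected volume $\E Z_0^{K-1}=\binom{n+K-1}{K-1}^{-1}$. The \emph{unconditional} expected volume of $A_N$ is the integral of the multinomial probability of $N$ over $\Theta$, which is the same number. Hence $A_N$ is almost surely nonempty and fills $\Sigma_N$ up to a set of volume zero.

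Almost surely, then, the finitely many simplices $\Sigma_N$ cover $\Theta$, have disjoint interiors, and each has $0<Z_0<1$. The one containing $\one_1$ must be $\{\theta_1\ge z\}$ for some $0<z<1$. Each of the others lies in $\{\theta_1\le z\}$, so it meets $\{\theta_1=z\}$ in at most one point, its vertex with largest $\theta_1$. But these others are closed and cover $\{\theta_1<z\}$, so they cover $\{\theta_1=z\}$. That set is infinite when $K\ge3$, a contradiction.

The \dDSM gives the interval $[\sum_{k\in B}Z_k,\ Z_0+\sum_{k\in B}Z_k]$ for $\theta_B$. This is the binomial interval, by aggregation of the Dirichlet law, and the last statement follows.
\end{proof}

\begin{remark}
The paradox does disappear if the generator is allowed to fail. Let $J$ be uniform on $\mathbb X$ and let $U$ be an independent uniform variable. Consider the DSM on $\mathbb X\times\Theta$ with focal elements $\{(J,\theta):\theta_J>U\}$. Conditioning on $\theta$ leaves a nonempty set with probability $1/K$, and that set is $\{k\}$ with conditional probability $\theta_k$. The sampling model is therefore preserved. Conditioning on $X=k$ gives $\{\theta_k>U\}$, and $n$ independent copies give \eqref{eq:ddsm}. So the \dDSM is the exact Dempster posterior of the rejection sampler, with nothing chosen after seeing the data. The price is that this DSM is not vacuous about $\theta$ before the data arrive.
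\end{remark}

\section{Conclusion}\label{sec:conclusion}

The \sDSM can be simulated exactly, at a cost proportional to the number of inequalities that describe it. Seen from the vertex that minimizes one occupied cell probability, the posterior separates into a Dirichlet location, a P\'olya urn tree and independent slacks. The same calculation gives constrained posteriors and closed forms for two standard examples.

The choice between the two models is thus a statistical one. The \dDSM is representation invariant, which no auxiliary equation can achieve for $K\ge3$. The \sDSM comes from the only auxiliary equation that treats ratios binomially. Its greater ``don't know'' becomes important for dense contrasts when $K$ is of order $\sqrt n$, and beyond that point it preserves coverage that the \dDSM can lose.

Two questions remain open. The sum in Theorem~\ref{thm:constrained} may have of order $K^{2d}$ terms, so submodels of high dimension still need an efficient exact method. Also, Theorem~\ref{thm:coverage}(a) is asymptotic, and we do not know whether it holds for every sample size.

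\begin{thebibliography}{99}

\bibitem[Altham(1969)]{altham1969}
Altham, P. M. E. (1969). Exact Bayesian analysis of a $2\times2$ contingency table, and Fisher's ``exact'' significance test. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{31} 261--269.

\bibitem[Dempster(1966)]{dempster1966}
Dempster, A. P. (1966). New methods for reasoning towards posterior distributions based on sample data. \emph{Ann. Math. Statist.} \textbf{37} 355--374.

\bibitem[Dempster(1972)]{dempster1972}
Dempster, A. P. (1972). A class of random convex polytopes. \emph{Ann. Math. Statist.} \textbf{43} 260--272.

\bibitem[Dempster(2008)]{dempster2008}
Dempster, A. P. (2008). The Dempster-Shafer calculus for statisticians. \emph{Internat. J. Approx. Reason.} \textbf{48} 365--377.

\bibitem[Den{\oe}ux(2006)]{denoeux2006}
Den{\oe}ux, T. (2006). Constructing belief functions from sample data using multinomial confidence regions. \emph{Internat. J. Approx. Reason.} \textbf{42} 228--252.

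\bibitem[Diaconis and Wang(2021)]{diaconis2021}
Diaconis, P. and Wang, G. (2021). Discussion of ``A Gibbs sampler for a class of random convex polytopes''. arXiv:2104.07212.

\bibitem[Efron and Stein(1981)]{efron1981}
Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} \textbf{9} 586--596.

\bibitem[Hannig(2013)]{hannig2013}
Hannig, J. (2013). Generalized fiducial inference via discretization. \emph{Statist. Sinica} \textbf{23} 489--514.

\bibitem[Hoffman et~al.(2021)]{hoffman2021}
Hoffman, K., Hannig, J. and Zhang, K. (2021). Comments on ``A Gibbs sampler for a class of random convex polytopes''. arXiv:2105.02952.

\bibitem[Jacob et~al.(2021)]{jacob2021}
Jacob, P. E., Gong, R., Edlefsen, P. T. and Dempster, A. P. (2021). A Gibbs sampler for a class of random convex polytopes. \emph{J. Amer. Statist. Assoc.} \textbf{116} 1181--1192.

\bibitem[Lawrence et~al.(2024)]{lawrence2024}
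Lawrence, E. C., Murph, A. C., Vander Wiel, S. A. and Liu, C. (2024). A new method for multinomial inference using Dempster-Shafer theory. arXiv:2410.05512.

\bibitem[Pr\"ufer(1918)]{prufer1918}
Pr\"ufer, H. (1918). Neuer Beweis eines Satzes \"uber Permutationen. \emph{Arch. Math. Phys.} \textbf{27} 142--144.

\bibitem[Rao(1973)]{rao1973}
Rao, C. R. (1973). \emph{Linear Statistical Inference and Its Applications}, 2nd ed. Wiley, New York.

\bibitem[Vlassis and Thomas(2026)]{vlassis2026}
Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

\bibitem[Walley(1996)]{walley1996}
Walley, P. (1996). Inferences from multinomial data: learning about a bag of marbles. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{58} 3--57.

\bibitem[Yellott(1977)]{yellott1977}
Yellott, J. I. (1977). The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution. \emph{J. Math. Psych.} \textbf{15} 109--144.

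\end{thebibliography}

\end{document}
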